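# One Bit of Delay Against Adversarial Bit-Flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary may flip $pn$ of the $n$ bits sent over a binary channel. He watches the transmission one bit late, so he must decide whether to flip a bit before he sees it. Without any delay, positive rates are possible exactly when $p<1/4$. With a delay linear in $n$, they are possible for all $p<1/2$, and for *erasures* a single bit of delay is known to be as good as a linear one. We determine the threshold for bit-flips with a single bit of delay, and it is neither of these values:

> Communication at a positive rate with vanishing error probability is possible *if and only if* $p<1/3$.

Sufficiency is proved by a stochastic code that authenticates the message through the *strength* of a faint bias. Necessity is proved by

1. coupling many copies of the encoder, so that the adversary's predictions of the next bit become the symbols of an auxiliary code, and
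2. applying to that code the Ramsey and copositivity argument behind the generalized Plotkin bound.

We also obtain a new upper bound on the capacity, and we show that for $1/4\le p<1/3$ the best error probability at small positive rates is $(\log n)^{-\Theta(1)}$.

## I. Warmup

We begin with some numbers. Write bits as $\pm1$. Alice sends $n$ bits to Bob, and James may flip $pn$ of them, each before seeing it. If a bit has mean $b$ given the past and James flips it with probability $f$, then Bob receives a bit of mean $(1-2f)b$. So James can weaken a bias, but he cannot strengthen it.

Suppose two messages would give the current bit means $b$ and $b'$, and James wants Bob's bit to look the same under both.

1. **Equal strengths.** Let $b,b'\in\{\pm1\}$. Where they differ, James flips with probability $1/2$. A large code has two words that differ in at most about half of the positions, so he pays $1/4$ per position. This is the Plotkin bound.
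2. **Unequal strengths.** Let $b=0.9$ and $b'=0.009$. The cheapest common output has mean $0.009$. It costs $0.495$ under the first message and nothing under the second. If each message is the louder one half of the time, James again pays about $1/4$ per position, but he can no longer choose which message bears the cost.
3. **One message is louder throughout.** Under that message James pays about $1/2$ per position, twice the Plotkin price.

If only boundedly many strengths are in use, the third situation cannot hold for all pairs in a large code. It therefore needs biases that tend to zero, and these carry no rate.

Suppose Alice spends $\lambda n$ positions on the second situation and the rest on the third. James can wipe out the first part for $\lambda n/2$ flips, or he can confuse two messages for $\lambda n/4+(1-\lambda)n/2$ flips. The smaller price is largest at $\lambda=2/3$, where both equal $n/3$. We will prove that this heuristic gives the exact threshold.

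## II. Introduction

### A. Causal adversaries

A *causal* adversary decides on the $i$-th flip after seeing the first $i$ bits. Dey, Jaggi, Langberg and Sarwate [5] proved an upper bound on the capacity of this channel, and Chen, Jaggi and Langberg [4] achieved it with a stochastic encoder. Their formula can be written as

$$
C_{\rm caus}(p)=\min\Big\{\alpha(1-H(q)) :\ 0\le\alpha\le1,\ \ 0\le q\le \tfrac12,\ \ \alpha q+\tfrac{1-\alpha}{4}\le p\Big\}. \tag{1}
$$

It is positive exactly when $p<1/4$. We call the value of $p$ at which a capacity vanishes its *Plotkin point*. Our proofs use (1) only as the definition of a function.

### B. Delayed adversaries

If James sees the transmission with a delay linear in $n$, the capacity rises to that of random noise [6]. For erasures, one bit of delay already has this effect: it raises the capacity from $1-2p$ to $1-p$ [7].

The corresponding question for bit-flips is not answered there. Let $C_{\rm del}(p)$ be the capacity with one bit of delay. To our knowledge, the best bounds so far were the inherited ones,

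$$
C_{\rm caus}(p)\le C_{\rm del}(p)\le 1-H(p).
$$

They allow the Plotkin point to lie anywhere in $[1/4,1/2]$. See [8] for a survey of these models.

## III. Our contributions

Our main result locates the Plotkin point.

**Theorem 1.** *$C_{\rm del}(p)>0$ if and only if $p<1/3$.*

So one bit of delay does help against bit-flips, but, in contrast with erasures, it does not reduce James to random noise. The code works even if James knows the message. The attack works even if he does not.

We prove two further results.

1. For $1/6<p\le1/2$ we have $C_{\rm del}(p)\le C_{\rm caus}\big(\frac{6p-1}{4}\big)$ (Theorem 9).
2. At every rate above $C_{\rm caus}(p)$, the error probability is at least $(\log n)^{-O(1)}$ (Theorem 10). Our code has error probability $(\log n)^{-\Omega(1)}$. Hence for $1/4\le p<1/3$ and small positive rates, the optimal error probability is $(\log n)^{-\Theta(1)}$.

We do not determine the value of $C_{\rm del}(p)$ throughout the range $p<1/3$.

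## IV. Overview of techniques

1. **Achievability.** The first $2n/3$ bits carry the message with biases of varying strength. Bob obtains a short list, and James must spend about $n/6$ flips to keep a wrong message on it. He then cannot afford to wipe out the last $n/3$ bits. In those bits Alice sends a chain of ever shorter random tags, and she writes the shortest tags into the strength of her bias. A forged chain cannot be louder than hers, and it is unlikely to be exactly as loud. Bob chooses the loudest chain.

2. **Converse.** James simulates a second Alice and steers the output so that it fits both. His cost at each position depends only on his two predictions of the current bit. We couple many simulated Alices and regard their rounded predictions as codewords over a finite alphabet. A copositivity inequality bounds the *sum* of the two costs for some pair. A Ramsey argument and a bound on asymmetry make the two costs nearly *equal*.

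3. **The two error regimes.** Rounding to a constant alphabet gives a constant error probability for $p\ge1/3$. Rounding to $O(\log n)$ symbols gives error probability $(\log n)^{-O(1)}$ for $p\ge1/4$.

## V. Prior work

### A. Zhang–Budkuley–Jaggi [15]

The plan of our converse comes from the generalized Plotkin bound of [15] and of its predecessor by Wang, Budkuley, Bogdanov and Jaggi [14]. Those papers treat an adversary who sees the whole codeword. They extract a homogeneous subcode by Ramsey's theorem, rule out asymmetric joint types, and rule out the symmetric ones by double counting against a copositive witness.

The asymmetry phenomenon goes back to Komlós [11], and Ramsey arguments for zero-rate codes appear in earlier work such as [2]. Zhang, Jaggi, Langberg and Sarwate [16] used the generalized Plotkin bound against causal adversaries who see the current symbol.

We need a version whose size bound is polynomial in the alphabet size. We obtain it from the mistake-tree argument of online learning [3].

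### B. Dey–Jaggi–Langberg–Sarwate [5], [7]

Our attack opens as the "babble-and-push" attack of [5] does: James adds random noise and then samples a rival from Bob's posterior. The push of [5] needs the current bit, and we replace it. The use of private noise at geometrically spaced levels against a one-bit delay comes from the erasure code of [7].

### C. Tags

Pruning a list with a short hash is due to Guruswami [10] and Langberg [12]. Our tags form identification codes in the sense of Ahlswede and Dueck [1]. Shrinking a tag by repeated hashing is a technique from interactive authentication [9], [13].

## VI. Organization of the paper

Sections VII–IX contain notation, three standard lemmas and the model. Section X proves achievability and Section XI proves the converse. Section XII explains why the two meet, and Section XIII lists open problems.

## VII. Notation

Logarithms are binary unless written $\ln$, and $H$ denotes entropy. We write $[n]=\{1,\dots,n\}$, $x^{\le i}=(x_1,\dots,x_i)$ and $x^{<i}=x^{\le i-1}$. Hamming distance is $d_H$. For a matrix $\kappa$ indexed by a finite set and a distribution $Q$ on that set, put
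$$\langle\kappa,Q\otimes Q\rangle=\sum_{a,a'}\kappa(a,a')Q(a)Q(a').$$
Asymptotic notation refers to $n\to\infty$ with $p$ and the rate fixed.

## VIII. Preliminaries

**Lemma 2 (Noise).** *Let $x_1,\dots,x_N\in\{\pm1\}$ be independent with means $\mu_i$. Let each $s_i\in\{\pm1\}$ be a function of $x^{<i}$ and of independent randomness, and put $y_i=s_ix_i$. For every fixed $v\in[-\Lambda,\Lambda]^N$,*
$$\Pr\Big[\Big|\sum_i v_i(y_i-s_i\mu_i)\Big|\ge z\Big]\le2e^{-z^2/(2\Lambda^2N)}.$$

*Proof.* The terms $v_is_i(x_i-\mu_i)$ are martingale differences, each confined to an interval of length $2\Lambda$. Apply the Azuma–Hoeffding inequality. ∎

**Lemma 3 (Johnson-type bound).** *Let $z\in[-1,1]^N$ and $v_1,\dots,v_L\in[-\Lambda,\Lambda]^N$. Suppose $\langle z,v_j\rangle\ge\gamma N>0$ for all $j$, and $\langle v_j,v_k\rangle\le\gamma^2N/2$ for all $j\ne k$. Then $L\le2\Lambda^2/\gamma^2$.*

*Proof.* By Cauchy–Schwarz, $(L\gamma N)^2\le N\|\sum_jv_j\|^2\le N^2(L\Lambda^2+L^2\gamma^2/2)$. ∎

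**Lemma 4 (Tags).** *Let $\mathcal Z$ be a finite set with $|\mathcal Z|\ge2$, and let $0<\epsilon<1$. There are a set $\mathcal T$ of size at most $(4\lceil\log|\mathcal Z|\rceil/\epsilon)^2$ and nonempty subsets $\mathcal T(z)\subseteq\mathcal T$ such that $|\mathcal T(z)\cap\mathcal T(z')|\le\epsilon|\mathcal T(z)|$ whenever $z\ne z'$.*

*Proof.* Put $d=\lceil\log|\mathcal Z|\rceil$ and take a prime field of size between $d/\epsilon$ and $4d/\epsilon$. Assign distinct polynomials of degree less than $d$ to the elements of $\mathcal Z$. Let $\mathcal T(z)$ be the graph of the polynomial assigned to $z$. ∎

## IX. Basic definitions

**Codes.** A code of length $n$ and rate $R$ has $M=\lceil2^{nR}\rceil$ messages. Alice maps a uniform message $m$ to $x\in\{\pm1\}^n$, using private randomness. Bob applies a decoder to the received word $y$. They share no randomness, and James knows the code.

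**The adversary.** James chooses $s_i\in\{\pm1\}$ as a function of $x^{<i}$ and of his own randomness. At most $pn$ of the $s_i$ may equal $-1$. Bob receives $y_i=s_ix_i$.

**Capacity.** The error probability $P_e$ is the supremum, over James's strategies, of the probability that Bob's output differs from $m$. The capacity $C_{\rm del}(p)$ is the supremum of the rates at which $P_e$ can tend to $0$.

**Predictions.** James's *prediction* at time $i$ is $b_i=\mathbb E[x_i\mid x^{<i}]$.

## X. Achievability

**Theorem 5 (Achievability).** *For every $p<1/3$ there are $R,\nu>0$ such that, for all large $n$, some code of rate $R$ has error probability at most $(\log n)^{-\nu}$. This holds for every message, even if James knows the message.*

Put
$$\gamma=\tfrac13\big(\tfrac13-p\big),\qquad K=\lceil1/\gamma\rceil .$$
We assume that $3K$ divides $n$. Other lengths are handled by padding a code built for a slightly larger $p$.

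The first phase has length $n_1=2n/3$. The second phase consists of $K$ blocks of length $n_2=n/(3K)$.

### A. First phase: a short list

To each message $m$ we assign a vector $\mu_m$ of length $n_1$ with entries in $\{\pm\gamma^{\ell}:0\le\ell<K\}$. Put $v_{m,i}=1/\mu_{m,i}$ and
$$D(m,m')=\{i:|\mu_{m,i}|>|\mu_{m',i}|\}.$$
We require that, for all $m\ne m'$,

$$
|D(m,m')|\ge(\tfrac12-\gamma)n_1,\qquad\langle v_m,v_{m'}\rangle\le\gamma^2n_1/2. \tag{2}
$$

For independent uniform entries, the two quantities have means $\frac12(1-\frac1K)n_1$ and $0$. By Hoeffding's inequality and a union bound, (2) can be met if $R>0$ is small enough in terms of $\gamma$.

Alice sends independent bits with means $\mu_{m,i}$. For $I\subseteq[n_1]$, Bob computes
$${\rm sc}(m',I)=\sum_{i\in I}v_{m',i}\,y_i.$$
His list $\mathcal L$ consists of the messages $m'$ that satisfy

$$
{\rm sc}(m',[n_1])\ge\gamma n\qquad\text{and}\qquad{\rm sc}(m'',D(m'',m'))\le2\gamma n\ \text{ for all }m''\ne m'. \tag{3}
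$$

**Lemma 6.** *Always $|\mathcal L|\le2\gamma^{-2K-2}$. If $R$ is small enough, then except with probability $e^{-\Omega(n)}$ the following hold:*

1. *$m\in\mathcal L$;*
2. *if $\mathcal L\ne\{m\}$, then James flips at least $(\frac16-2\gamma)n$ bits in the first phase.*

*Proof.* The size bound follows from Lemma 3 with $z=y^{\le n_1}$ and $\Lambda=\gamma^{-K}$.

Consider the score ${\rm sc}(m,[n_1])$ and, for all $m'\ne m$, the scores ${\rm sc}(m',D(m',m))$ and ${\rm sc}(m,D(m,m'))$. There are at most $2M$ of these. By Lemma 2, each is within $\gamma n$ of the value obtained by replacing $y_i$ with $s_i\mu_{m,i}$, except with probability $2\exp(-\gamma^{2K+2}n/2)$. For small $R$ we may take a union bound. Assume that all these estimates hold.

First, ${\rm sc}(m,[n_1])\ge n_1-2pn-\gamma n=5\gamma n$. On $D(m',m)$ we have $|v_{m',i}\mu_{m,i}|\le\gamma$, so ${\rm sc}(m',D(m',m))\le2\gamma n$. Hence $m\in\mathcal L$.

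Now suppose that $m'\ne m$ lies in $\mathcal L$, and let $f$ be the number of flips in $D=D(m,m')$. Condition (3) for $m'$ gives
$$|D|-2f-\gamma n\le{\rm sc}(m,D)\le2\gamma n.$$
By (2), $f\ge\frac12\big((\frac12-\gamma)\frac{2n}3-3\gamma n\big)\ge(\frac16-2\gamma)n$. ∎

Call a block of the second phase *clear* if the average of $s_i$ over it is at least $3\gamma$.

Suppose James flips at least $(\frac16-2\gamma)n$ bits in the first phase. Then he has at most $(\frac16-\gamma)n$ flips left, so the average of $s_i$ over the second phase is at least $6\gamma$. If $z$ blocks are clear, then $6\gamma K\le z+3\gamma K$. Hence **at least three blocks are clear**.

### B. Second phase: tags written in the bias

Put $\epsilon=(\log n)^{-1/(3K^2)}$. Apply Lemma 4 three times, to obtain

- tags $\mathcal T_1(\cdot)\subseteq\mathcal T_1$ for the messages,
- tags $\mathcal T_2(\cdot)\subseteq\mathcal T_2$ for the elements of $\mathcal T_1$,
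- tags $\mathcal T_3(\cdot)\subseteq\mathcal T_3$ for the elements of $\mathcal T_2$.

For large $n$,
$$|\mathcal T_1|\le n^3,\qquad|\mathcal T_2|\le(\log n)^3,\qquad W:=|\mathcal T_3|\le(\log n)^{1/K^2}.$$
Identify $\mathcal T_3$ with $\{0,\dots,W-1\}$.

Alice makes the following uniform choices, each with fresh randomness.

- At the start of the second phase she draws $\tau\in\mathcal T_1(m)$.
- At the start of block $k$ she draws $u_k\in\mathcal T_2(\tau)$. She also draws $w_{j,k}\in\mathcal T_3(u_j)$ for each $j<k$.

A *level* is a nonnegative integer with $\binom K2$ digits in base $W$. The digit positions are indexed by the pairs $j<k$ in $[K]$. A smaller $k$ is more significant, and ties are broken by $j$. Every level is less than $W^{\binom K2}\le\sqrt{\log n}$.

Let $\ell|_k$ be obtained from $\ell$ by setting to zero all digits $(j,k')$ with $k'>k$. Let $\ell^*$ be the level with digits $w_{j,k}$, and put $\ell_k=\ell^*|_k$. Alice knows $\ell_k$ at the start of block $k$. Since the later digits are less significant,

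$$
\ell=\ell|_k\ \text{ and }\ \ell>\ell_k\quad\Longrightarrow\quad\ell>\ell^*. \tag{4}
$$

A *packet* is a triple $z=(\tau',u',\ell)$ with $\tau'\in\mathcal T_1$, $u'\in\mathcal T_2$ and $\ell$ a level. There are at most $n^4$ packets. Assign to them words $e(z)\in\{\pm1\}^{n_2}$ with pairwise inner products at most $\gamma^2n_2/2$. Random words have this property for large $n$.

In block $k$, Alice's packet is $z_k=(\tau,u_k,\ell_k)$. She sends independent bits with mean vector $\gamma^{\ell_k}e(z_k)$.

Let $y^{(k)}$ and $s^{(k)}$ be the restrictions of $y$ and $s$ to block $k$. Bob *hears* a packet $z$ of level $\ell$ in block $k$ if
$$\langle y^{(k)},e(z)\rangle\ge2\gamma^{\ell+1}n_2 .$$

For the analysis, write $\circ$ for the entrywise product and define
$$\mathcal H_k=\{z:\langle s^{(k)}\circ e(z_k),e(z)\rangle\ge\gamma n_2\}.$$
This set is determined by the end of block $k$. By Lemma 3, $|\mathcal H_k|\le2/\gamma^2$.

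**Lemma 7.** *Except with probability $\exp(-n^{1-o(1)})$, the following hold for every block $k$.*

1. *If the block is clear, then $z_k$ is heard in it.*
2. *No packet of level less than $\ell_k$ is heard in it.*
3. *Every packet of level $\ell_k$ that is heard in it belongs to $\mathcal H_k$.*

*Proof.* Apply Lemma 2 conditionally on everything drawn before the first bit of the block, and take a union bound. Since $\gamma^{\sqrt{\log n}}=n^{-o(1)}$, with the stated probability every block $k$ and every packet $z$ satisfy
$$\big|\langle y^{(k)},e(z)\rangle-\gamma^{\ell_k}\langle s^{(k)}\circ e(z_k),e(z)\rangle\big|\le\tfrac12\gamma^{\sqrt{\log n}+1}n_2.$$
The right side is at most $\frac12\gamma^{\ell+1}n_2$ for every level $\ell$.

In a clear block we get $\langle y^{(k)},e(z_k)\rangle\ge\frac52\gamma^{\ell_k+1}n_2$, which proves 1. If $z$ has level $\ell<\ell_k$, then $\langle y^{(k)},e(z)\rangle\le\frac32\gamma^{\ell+1}n_2$, which proves 2. If $z$ has level $\ell_k$ and is heard, then $\langle s^{(k)}\circ e(z_k),e(z)\rangle\ge\frac32\gamma n_2$, which proves 3. ∎

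### C. Decoding

A *certificate* for $m'\in\mathcal L$ consists of blocks $a<b<c$, a level $\ell=\ell|_c$, and tags $\tau'$ and $u'$, such that:

- $\tau'\in\mathcal T_1(m')$, $u'\in\mathcal T_2(\tau')$, and digit $(b,c)$ of $\ell$ lies in $\mathcal T_3(u')$;
- a packet of the form $(\tau',\ast,\ell|_a)$ is heard in block $a$;
- a packet of the form $(\ast,u',\ell|_b)$ is heard in block $b$;
- a packet of the form $(\ast,\ast,\ell)$ is heard in block $c$.

If $|\mathcal L|=1$, Bob outputs its element. Otherwise he outputs a message that has a certificate with the smallest $\ell$. If there is no certificate, his output is arbitrary.

**Lemma 8.** *Except with probability $O(\epsilon)$, every certificate for a message $m'\ne m$ has $\ell>\ell^*$.*

*Proof.* Consider three bad events.

- (B1) $\tau\in\mathcal T_1(m')$ for some $m'\in\mathcal L\setminus\{m\}$.
- (B2) For some $a<b$, we have $u_b\in\mathcal T_2(\tau')$, where $\tau'\ne\tau$ is the first entry of a packet in $\mathcal H_a$.
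- (B3) For some $b<c$, we have $w_{b,c}\in\mathcal T_3(u')$, where $u'\ne u_b$ is the second entry of a packet in $\mathcal H_b$.

In each case Alice draws the tag after the relevant set ($\mathcal L$, $\mathcal H_a$ or $\mathcal H_b$) has been determined, and that set has bounded size. By Lemma 4, the three events have total probability $O(\epsilon)$. Assume that none of them occurs and that the conclusions of Lemma 7 hold.

Take a certificate for $m'\ne m$. Lemma 7(2) gives $\ell\ge\ell_c$. By (4), it suffices to rule out $\ell=\ell_c$.

Suppose $\ell=\ell_c$. Then $\ell|_a=\ell_a$ and $\ell|_b=\ell_b$. By Lemma 7(3), the packets heard in blocks $a$ and $b$ lie in $\mathcal H_a$ and $\mathcal H_b$. We now follow the chain of tags.

- Since $\tau'\in\mathcal T_1(m')$ and (B1) fails, $\tau'\ne\tau$.
- Since $u'\in\mathcal T_2(\tau')$ and (B2) fails, $u'\ne u_b$.
- Since (B3) fails, $w_{b,c}\notin\mathcal T_3(u')$.

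But $w_{b,c}$ is digit $(b,c)$ of $\ell$, which lies in $\mathcal T_3(u')$. This is a contradiction. ∎

*Proof of Theorem 5.* Assume the conclusions of Lemmas 6–8. If $\mathcal L=\{m\}$, Bob is correct. Otherwise there are three clear blocks $a<b<c$. By Lemma 7(1), they give a certificate for $m$ with tags $\tau,u_b$ and level $\ell_c\le\ell^*$. Every certificate for another message has a larger level, so Bob is again correct.

The error probability is therefore $O(\epsilon)$, and we may take $\nu=1/(6K^2)$. The whole argument was conditional on $m$, so James may know it. ∎

## XI. Converse

**Theorem 9 (Converse).** *Let $1/6<p\le1/2$ and $R>C_{\rm caus}\big(\frac{6p-1}4\big)$. There is a constant $c>0$ such that, for all large $n$, every code of rate $R$ has $P_e\ge c$.*

**Theorem 10 (Slow decay).** *Let $p>0$ and $R>C_{\rm caus}(p)$. There is a constant $A$ such that, for all large $n$, every code of rate $R$ has $P_e\ge(\log n)^{-A}$.*

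We have $\frac{6p-1}4\ge\frac14$ exactly when $p\ge\frac13$. Since $C_{\rm del}$ is nonincreasing, Theorems 5 and 9 together prove Theorem 1.

In Sections XI-C and XI-D we allow any joint law of $(m,x)$ with $\max_mP(m)\le2^{1-nR}$. The predictions and $P_e$ are then defined with respect to that law.

### A. Balanced pair extraction

The following lemma is our form of the generalized Plotkin bound.

**Lemma 11.** *Let $\mathcal A$ be a finite set with $|\mathcal A|\ge2$, and let $\kappa:\mathcal A^2\to[0,1]$, $I\subseteq[n]$ and $0<\delta<1$. For words $a^1,\dots,a^N\in\mathcal A^I$, put*
$$\kappa_{jk}=\frac1n\sum_{i\in I}\kappa(a^j_i,a^k_i).$$
*For nonempty $T\subseteq[N]$, let $Q_{T,i}$ be the empirical distribution of $(a^j_i)_{j\in T}$. Suppose that*

$$
\frac1n\sum_{i\in I}\langle\kappa,Q_{T,i}\otimes Q_{T,i}\rangle\le v\qquad\text{for all nonempty }T. \tag{5}
$$

*If $N\ge|\mathcal A|^{B(\delta)}$, where $B(\delta)$ depends only on $\delta$, then some $j\ne k$ satisfy both $\kappa_{jk}\le v+\delta$ and $\kappa_{kj}\le v+\delta$.*

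*Proof.* We may assume $v<1$. Suppose that there is no such pair. Colour $\{j,k\}$ red if $\kappa_{jk}+\kappa_{kj}>2v+\delta$, and blue otherwise. In a blue pair one term exceeds $v+\delta$, so the other is less than $v$. Hence $|\kappa_{jk}-\kappa_{kj}|>\delta$.

*Symmetric case: red cliques.* The left side of (5) equals $|T|^{-2}\sum_{j,k\in T}\kappa_{jk}$. A red clique $T$ with $|T|\ge2$ therefore satisfies
$$|T|(|T|-1)(v+\delta/2)<|T|^2v.$$
This forces $|T|\le r:=\lceil2/\delta\rceil$.

*Asymmetric case: blue cliques.* Put $d=\lceil2\delta^{-2}\ln|\mathcal A|\rceil$, and suppose there is a blue clique of size $4^d$. Orient its edges by the sign of $\kappa_{jk}-\kappa_{kj}$.

In any tournament, at most $2g-1$ vertices have out-degree less than $g$, as one sees by counting the arcs among them. The same holds for in-degrees. So a tournament on $4g$ vertices has a vertex with at least $g$ out-neighbours and at least $g$ in-neighbours.

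Take independent uniform signs $\sigma_1,\dots,\sigma_d$. At step $l$, choose such a vertex $k_l$ in the current set. Then keep a quarter of the set, consisting of vertices $j$ with $\sigma_l(\kappa_{jk_l}-\kappa_{k_lj})>\delta$. The vertex $k_l$ depends only on $\sigma_1,\dots,\sigma_{l-1}$, and one vertex $j$ survives all $d$ steps. Writing $\Delta(a,a')=\kappa(a,a')-\kappa(a',a)$, we obtain

$$
\delta d<\frac1n\sum_{i\in I}\sum_{l=1}^d\sigma_l\Delta(a_i^j,a_i^{k_l})\le\frac1n\sum_{i\in I}\max_{a\in\mathcal A}\sum_{l=1}^d\sigma_l\Delta(a,a_i^{k_l}).
$$

For fixed $i$ and $a$, the last inner sum is a martingale with increments in $[-1,1]$. Its moment generating function at $\lambda$ is at most $e^{\lambda^2d/2}$, so the expected maximum over $a$ is at most $\sqrt{2d\ln|\mathcal A|}$. Hence $\delta d<\sqrt{2d\ln|\mathcal A|}$, contrary to the choice of $d$.

*Ramsey step.* There is no red clique of size $r+1$ and no blue clique of size $4^d$. The Erdős–Szekeres bound gives
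$$N<\binom{4^d+r-1}{r}\le4^{dr}\le|\mathcal A|^{B(\delta)}$$
for a suitable $B(\delta)$, a contradiction. ∎

### B. A coupling and its cost

Let $\Pi$ be a Poisson counting process of rate $1/2$. For $0<|b|\le1$, define
$$\xi(b)={\rm sgn}(b)\,(-1)^{\Pi(\ln(1/|b|))}.$$
Let $\xi(0)$ be an independent uniform sign. Then $\mathbb E\,\xi(b)=b$. Since $\Pi$ has independent increments,

$$
|\beta|\le|b|\quad\Longrightarrow\quad\xi(\beta)\xi(b)\text{ is independent of }\xi(b)\text{ and has mean }\beta/b, \tag{6}
$$

where $0/0:=1$. Thus James can turn $\xi(b)$ into $\xi(\beta)$ without looking at it.

**Rounding.** Fix $0<h<1$ and an integer $J\ge0$, and put $\theta=e^{-hJ}$. Call $b$ *small* if $|b|<\theta$, and in that case put $\hat b=\ast$. Otherwise let $\hat b$ be $b$ rounded towards zero to the grid $\{\pm e^{-hl}:0\le l\le J\}$, so that $e^{-h}\le\hat b/b\le1$. The alphabet $\mathcal A$ of rounded values has $2J+3$ symbols.

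**The common output.** For predictions $b$ and $b'$, define $\beta=\beta(b,b')$ as follows.

- If both are small, $\beta=0$.
- If exactly one is small, $\beta$ equals that one.
- If neither is small, $\beta$ is whichever of $\hat b,\hat b'$ has the smaller modulus. In a tie, $\beta=\hat b$ if $\hat b=\hat b'$, and $\beta=0$ if $\hat b=-\hat b'$.

This rule is symmetric in $b$ and $b'$, and $|\beta|\le\min(|b|,|b'|)$. When the true prediction is $b$, the probability of a flip is
$$\varphi(b,b')=\tfrac12(1-\beta/b).$$

Define a kernel on $\mathcal A$ by

$$
\kappa(a,a')=\begin{cases}\frac12(1-a'/a)&\text{if }a,a'\ne\ast\text{ and }|a'|<|a|,\\ \frac12&\text{if }a\ne\ast\text{ and }a'\in\{-a,\ast\},\\0&\text{otherwise.}\end{cases}
$$

**Lemma 12.** *For all $b,b'\in[-1,1]$,*

$$
\varphi(b,b')\le\kappa(\hat b,\hat b')+\tfrac h2+\tfrac12\mathbf 1\{b,b'\text{ small},\ b\ne0\}+\tfrac12\mathbf 1\{h\theta\le|b'|<\theta\}. \tag{7}
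$$

*For every distribution $Q$ on $\mathcal A$,*

$$
\langle\kappa,Q\otimes Q\rangle\le\tfrac14\big(1-Q(\ast)^2\big). \tag{8}
$$

*Proof.* For (7) there are four cases.

- If neither prediction is small, then $\frac12(1-\beta/\hat b)=\kappa(\hat b,\hat b')$ and $|\beta/b-\beta/\hat b|\le1-e^{-h}\le h$.
- If only $b'$ is small, then $\kappa=\frac12$ and $\varphi\le\frac12+|b'|/(2\theta)$.
- If only $b$ is small, then $\varphi=0$.
- If both are small, then $\varphi=\frac12$ when $b\ne0$, and $\varphi=0$ when $b=0$.

For (8), observe that $\kappa(a,a')+\kappa(a',a)=\frac12(1-r(a,a'))$, where
$$r(a,a')=\mathbb E\,\xi(a)\xi(a')\ \ (a,a'\ne\ast),\qquad r(a,\ast)=r(\ast,a)=0\ \ (a\ne\ast),\qquad r(\ast,\ast)=1.$$
The matrix $r$ is our copositive witness. Indeed,
$$\langle r,Q\otimes Q\rangle=\mathbb E\Big(\sum_{a\ne\ast}Q(a)\xi(a)\Big)^2+Q(\ast)^2\ge Q(\ast)^2.\qquad∎$$

### C. Getting ahead of Bob

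An *opening* consists of a time $t\le n$ and probabilities $q_1,\dots,q_t$. James flips each bit $i\le t$ independently with probability $q_i$. Write $U=x^{\le t}$ and $V=y^{\le t}$. We want James to learn more about the message than Bob does, at a low price:

$$
P(m\mid U)\ge2^{\varepsilon n}P(m\mid V), \tag{9}
$$

$$
d_H(U,V)+\tfrac14(n-t)\le(\rho-\delta)n. \tag{10}
$$

**Lemma 13.** *Let $\rho>0$ and $R>C_{\rm caus}(\rho)$. There are $\varepsilon>0$, $\delta\in(0,1)$ and an integer $K$, depending only on $\rho$ and $R$, with the following property. For every event $F$ determined by $(m,x)$, there is an opening under which $F$, (9) and (10) hold together with probability at least*
$$\frac{P(F)-P_e-o(1)}{K+1}.$$

*Proof.* Take a minimizer in (1) and move the point $(\alpha,\alpha q)$ slightly towards $(1,0)$. This gives $\alpha$, $q$ and small $\delta,\varepsilon_0>0$ with
$$\alpha q+\tfrac{1-\alpha}4\le\rho-3\delta,\qquad\alpha(1-H(q))\le R-6\varepsilon_0.$$
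Put $K=\lceil1/\delta\rceil$. Choose times $\lceil\alpha n\rceil=t_0\le t_1\le\dots\le t_K=n$ with gaps at most $\delta n+1$. We consider $K+1$ openings.

- Opening $0$ has $t=t_0$ and all $q_i=q$. It satisfies (10) with probability $1-o(1)$.
- Opening $k\ge1$ has $t=t_k$, with $q_i=0$ for $i\le t_{k-1}$ and $q_i=\frac12$ afterwards. It always satisfies (10) when $n$ is large, and it has $P(m\mid V)=P(m\mid x^{\le t_{k-1}})$.

Let $U_0,V_0$ belong to opening $0$. Each of the following holds with probability $1-o(1)$:
$$P(V_0)\ge2^{-t_0-\varepsilon_0n},\qquad P(V_0\mid m)\le2^{\varepsilon_0n}P(V_0\mid U_0),\qquad P(V_0\mid U_0)\le2^{-t_0H(q)+\varepsilon_0n}.$$
These follow from counting, Markov's inequality and the law of large numbers, respectively. By Bayes' rule they give $P(m\mid V_0)\le2^{2-3\varepsilon_0n}$.

When James flips nothing, Bob errs with probability at most $P_e$. The probability that he is then correct while $P(m\mid x)<2^{-\varepsilon_0n}$ is at most $2^{-\varepsilon_0n}$. So, except with probability $P_e+o(1)$,

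$$
2^{\varepsilon_0n}\le\frac{P(m\mid x)}{P(m\mid V_0)}=\frac{P(m\mid x^{\le t_0})}{P(m\mid V_0)}\prod_{k=1}^K\frac{P(m\mid x^{\le t_k})}{P(m\mid x^{\le t_{k-1}})}.
$$

One of these $K+1$ factors is at least $2^{\varepsilon n}$, where $\varepsilon=\varepsilon_0/(K+1)$. That is condition (9) for the corresponding opening. The pigeonhole principle finishes the proof. ∎

### D. From a balanced pair to an error

**Lemma 14.** *Fix an opening, rounding parameters $h,J$, and $\delta>0$. Let $G$ be an event determined by $(m,x,V)$ that implies (9) and has probability at least $g>0$. Suppose that among any $N_0$ outcomes $(m^j,x^j,V)$ in $G$, with predictions $b^j_i$, there are $j\ne k$ such that*

$$
d_H(U^j,V)+\sum_{i>t}\varphi(b_i^j,b_i^k)\le(p-\delta)n, \tag{11}
$$

*and such that (11) also holds with $j$ and $k$ exchanged. Put $N=\lceil2N_0/g\rceil$. If $N^2(2^{-\varepsilon n}+e^{-2\delta^2n})\le g/4$, then $P_e\ge g/(4N^2)$.*

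*Proof.* We first describe an experiment with $N$ copies of Alice, and then show that James can realize the part of it that involves two copies.

*The experiment.* Draw $V$. Given $V$, draw prefixes $U^1,\dots,U^N$ independently from the law of $U$ given $V$. For each $i>t$, take a fresh copy $\xi_i$ of the random function $\xi$. Extend copy $j$ by
$$x^j_i=\xi_i(b^j_i),$$
where $b_i^j$ is the prediction determined by its own past. Finally, draw each $m^j$ independently from $P(\cdot\mid x^j)$.

For $j\ne k$, let $y^{jk}=y^{kj}$ be the word that begins with $V$ and continues with
$$y^{jk}_i=\xi_i\big(\beta(b_i^j,b_i^k)\big).$$

The experiment is invariant under permutations of the copies. Given $V$ and all the prefixes, $(m^j,x^j)$ has the law of $(m,x)$ given $U=U^j$. In particular, each $(m^j,x^j,V)$ has the true law.

*Some pair is confusable.* The expected number of copies in $G$ is at least $gN$. So with probability at least $g/2$, at least $gN/2\ge N_0$ copies lie in $G$. In that case some two of them satisfy (11) in both orders.

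By (6) and the Azuma–Hoeffding inequality, $d_H(x^j,y^{jk})$ exceeds the left side of (11) by more than $\delta n$ with probability at most $e^{-2\delta^2n}$.

We also need the two messages to differ. Put
$$S_k=\{m':P(m'\mid U^k)\ge2^{\varepsilon n}P(m'\mid V)\}.$$
This set has mass at most $2^{-\varepsilon n}$ under $P(\cdot\mid V)$. Given $V$, the message $m^j$ has that law and is independent of $U^k$. Hence $\Pr[m^j\in S_k]\le2^{-\varepsilon n}$ for $j\ne k$. On the other hand, $m^k\in S_k$ whenever copy $k$ lies in $G$.

Let $E_{jk}$ be the event that $m^j\ne m^k$ and that both $x^j$ and $x^k$ are within distance $pn$ of $y^{jk}$. By a union bound, some $E_{jk}$ occurs with probability at least $g/2-g/4$. By symmetry,
$$\Pr[E_{12}]\ge\frac g{2N^2}.$$
On $E_{12}$, Bob's output on $y^{12}$ differs from $m^1$ or from $m^2$. By symmetry again, with probability at least $g/(4N^2)$ the event $E_{12}$ occurs and his output differs from $m^1$.

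*James can produce $y^{12}$.* Let the real Alice be copy $1$. James plays the opening. After time $t$ he knows $V$, and he samples $U^2$.

At each time $i>t$ he knows $b_i^1$ and $b_i^2$. He flips the bit with probability $\varphi(b_i^1,b_i^2)$, without seeing it. By (6), the pair $(x_i,y_i)$ then has the same conditional law as $(\xi(b^1_i),\xi(\beta))$. Once $x_i$ is revealed, he draws $x_i^2$ from the conditional law of $\xi(b_i^2)$ given that $\xi(b_i^1)=x_i$ and $\xi(\beta)=y_i$.

By induction, $(x,x^2,y)$ has the law of $(x^1,x^2,y^{12})$. In both settings, the first message has conditional law $P(\cdot\mid x)$ given these words. Finally, James stops flipping if his budget runs out. This changes nothing when $d_H(x,y)\le pn$. ∎

### E. A growing alphabet: proof of Theorem 10

We first remove very small predictions. Define a new law for $x$ by replacing every prediction of modulus less than $n^{-2}$ with $0$, and keep the conditional law of $m$ given $x$.

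The probability of each pair $(m,x)$ changes by a factor between $(1+n^{-2})^{-n}$ and $(1-n^{-2})^{-n}$, hence between $1/2$ and $2$. So $\max_mP(m)\le2^{1-nR}$, and $P_e$ changes by a factor of at most $2$. We work with the new law, and we may assume $P_e\le1/2$.

Apply Lemma 13 with $\rho=p$ and with $F$ the whole space. Let $G$ be the event that (9) and (10) hold. For large $n$ it has probability at least $g=1/(3(K+1))$.

Take $h=\delta/2$ and $J=\lceil(2\ln n)/h\rceil$. Then $\theta\le n^{-2}$, so every small prediction equals $0$ and both indicators in (7) vanish.

By (8), the rounded predictions on $I=\{t+1,\dots,n\}$ satisfy (5) with $v=(n-t)/(4n)$. Apply Lemma 11 with tolerance $\delta/4$. Among any $N_0=(2J+3)^{O(1)}=(\log n)^{O(1)}$ outcomes in $G$, it gives a pair for which, in both orders,

$$
d_H(U^j,V)+\sum_{i>t}\varphi(b_i^j,b_i^k)\le d_H(U^j,V)+\frac{n-t}4+\frac{\delta n}4+\frac{hn}2\le\Big(p-\frac\delta2\Big)n.
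$$

Lemma 14, with $\delta/2$ in place of $\delta$, now gives $P_e\ge(\log n)^{-O(1)}$. ∎

### F. A constant alphabet: proof of Theorem 9

With a constant alphabet, James pays extra wherever both predictions are small. The next lemma limits the number of such positions. Here the message is uniform again.

**Lemma 15.** *Let $0<h<1$ and $\theta_0=\sqrt{hR/2}$. If $P_e\le h/8$ and $n$ is large, then with probability at least $h/4$ there are at least $(2p-4h)n$ indices $i$ with $|b_i|\ge\theta_0$.*

*Proof.* Call this event $F$. To *scramble* a bit means to flip it with probability $1/2$. Ignoring the budget for now, let James scramble bit $i$ whenever $|b_i|\ge\theta_0$, and with probability $h$ otherwise. Let $e_i$ indicate whether he scrambles it. Then
$$I(m;y)\le\sum_i\big(1-H(y_i\mid m,x^{<i},y^{<i},e_i)\big).$$

A scrambled bit contributes $0$. Given a prefix $x^{<i}$, the pair $(m,x_i)$ is independent of $(y^{<i},e_i)$. So an unscrambled bit contributes $1-H(x_i\mid m)$, computed conditionally on that prefix. This equals
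$$I(m;x_i)+1-H\big(\tfrac{1+b_i}2\big)\le I(m;x_i)+\theta_0^2,$$
because $1-H(\frac{1+b}2)\le b^2$. By the chain rule,
$$I(m;y)\le(1-h)I(m;x)+\theta_0^2n\le(1-h/2)\log M.$$
By Fano's inequality, Bob errs with probability at least $h/2-o(1)$.

Given any $x$ outside $F$, the flips are independent and their expected number is at most $(p-\frac32h)n$. So James exceeds his budget with probability at most $P(F)+o(1)$. Hence $h/2-o(1)\le P_e+P(F)$, and the lemma follows. ∎

*Proof of Theorem 9.* Put $\rho=\frac{6p-1}4$, so that $p=\rho+\frac{1-2p}4$. Take $\varepsilon,\delta,K$ from Lemma 13, and put $h=\delta/6$ and $L=\lceil1/h\rceil$. We may assume $P_e\le h/(8L)$.

Fix thresholds $\theta_1,\dots,\theta_L$, each of the form $e^{-hJ}$, with $\theta_1\le\theta_0$ and $\theta_{l+1}\le h\theta_l$. The bands $[h\theta_l,\theta_l)$ are disjoint. So for every $x$, some band contains at most $hn$ of the numbers $|b_i|$.

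By Lemma 15 and the pigeonhole principle, there is a choice $\theta=\theta_l$ for which the following event $F$ has probability at least $h/(4L)$:

- at most $(1-2p+4h)n$ predictions are small, and
- at most $hn$ predictions have modulus in $[h\theta,\theta)$.

By Lemma 13, there is an opening under which the event $G$ that $F$, (9) and (10) all hold has probability at least $g=h/(10L(K+1))$.

Let $\kappa^+$ be $\kappa$ with the entry $(\ast,\ast)$ raised to $\frac12$. By (8),
$$\langle\kappa^+,Q\otimes Q\rangle\le\tfrac14+\tfrac14Q(\ast)^2\le\tfrac14+\tfrac14Q(\ast).$$
So for outcomes in $G$, the rounded predictions on $\{t+1,\dots,n\}$ satisfy (5) for $\kappa^+$ with
$$v=\frac{n-t}{4n}+\frac{1-2p}4+h.$$
Moreover, (7) and the second condition in $F$ give
$$\sum_{i>t}\varphi(b_i^j,b_i^k)\le n\kappa^+_{jk}+hn.$$

Apply Lemma 11 with tolerance $h$. The alphabet has bounded size, so $N_0$ is a constant. Among any $N_0$ outcomes in $G$ we find a pair for which, in both orders,

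$$
d_H(U^j,V)+\sum_{i>t}\varphi(b_i^j,b_i^k)\le(\rho-\delta)n+\frac{1-2p}4\,n+3hn=\Big(p-\frac\delta2\Big)n.
$$

Lemma 14, with $\delta/2$ in place of $\delta$, bounds $P_e$ below by a positive constant. ∎

## XII. Rethinking the converse

### A. Why the alphabet matters

The dependence on $|\mathcal A|$ in Lemma 11 cannot be removed. Take a small grid value $\gamma$, and let every entry of the $j$-th word have modulus $\gamma^j$, with $I=[n]$. For all $j<k$ we then have $\kappa_{jk}\ge(1-\gamma)/2$ and $\kappa_{kj}=0$. So there is no balanced pair, although the number of words is linear in the alphabet size.

The generalized Plotkin bound excludes such families only because its alphabet is fixed. The second phase of our code builds one on purpose. The tags make it unlikely that a rival chosen by James has the same strength as Alice.

### B. A sanity check

On the code of Section X, the attack pays about $1/4$ per position in the first phase, where the biases are bounded away from zero. It pays at most $1/2$ per position in the second phase. The total is $\frac23\cdot\frac14+\frac13\cdot\frac12=\frac13$, which is also the price of scrambling the entire first phase. These are the two options from the Warmup.

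## XIII. Concluding remarks and open problems

One bit of delay moves the Plotkin point for bit-flips from $1/4$ to exactly $1/3$. Any rate gained over the causal capacity comes with an error probability that decays at most polylogarithmically. Several questions remain.

1. What is $C_{\rm del}(p)$ for all $p<1/3$? In particular, what is the smallest $p$ beyond which it exceeds $C_{\rm caus}(p)$?
2. What is the Plotkin point for a fixed delay of two or more bits? Theorem 5 shows that it is at least $1/3$.
3. For $1/4\le p<1/3$, what is the exponent of $\log n$ in the optimal error probability?
4. Is there a criterion for positive rate over general adversarial channels with one symbol of delay?

## References

[1] R. Ahlswede and G. Dueck, "Identification via channels," *IEEE Trans. Inf. Theory*, 1989.

[2] N. Alon, B. Bukh and Y. Polyanskiy, "List-decodable zero-rate codes," *IEEE Trans. Inf. Theory*, 2019.

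[3] S. Ben-David, D. Pál and S. Shalev-Shwartz, "Agnostic online learning," *COLT*, 2009.

[4] Z. Chen, S. Jaggi and M. Langberg, "A characterization of the capacity of online (causal) binary channels," *STOC*, 2015.

[5] B. K. Dey, S. Jaggi, M. Langberg and A. D. Sarwate, "Upper bounds on the capacity of binary channels with causal adversaries," *IEEE Trans. Inf. Theory*, 2013.

[6] B. K. Dey, S. Jaggi, M. Langberg and A. D. Sarwate, "Coding against delayed adversaries," *ISIT*, 2010.

[7] B. K. Dey, S. Jaggi, M. Langberg and A. D. Sarwate, "A bit of delay is sufficient and stochastic encoding is necessary to overcome online adversarial erasures," *ISIT*, 2016.

[8] B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate and Y. Zhang, "Codes for adversaries: Between worst-case and average-case jamming," *Found. Trends Commun. Inf. Theory*, 2024.

[9] P. Gemmell and M. Naor, "Codes for interactive authentication," *CRYPTO*, 1993.

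[10] V. Guruswami, "List decoding with side information," *CCC*, 2003.

[11] J. Komlós, "A strange pigeon-hole principle," *Order*, 1990.

[12] M. Langberg, "Private codes or succinct random codes that are (almost) perfect," *FOCS*, 2004.

[13] M. Naor, G. Segev and A. Smith, "Tight bounds for unconditional authentication protocols in the manual channel and shared key models," *CRYPTO*, 2006.

[14] X. Wang, A. J. Budkuley, A. Bogdanov and S. Jaggi, "When are large codes possible for AVCs?" *ISIT*, 2019.

[15] Y. Zhang, A. J. Budkuley and S. Jaggi, "Generalized list decoding," arXiv:1909.04264, 2019.

[16] Y. Zhang, S. Jaggi, M. Langberg and A. D. Sarwate, "The capacity of causal adversarial channels," *ISIT*, 2022.
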